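\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kb}{\bar{\kappa}}

\title{The Extension in Dimension 54 from the First Thirty Stems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a classical proof of Burklund's theorem that $\kappa\bar\kappa^2\in\pi_{54}$ is divisible by $2$. It rests on two relations, in degrees $15$ and $23$, satisfied by a suitable Adams self-map of the mod $2$ Moore spectrum. It uses no synthetic spectra, no machine computation, and no information about any stem above $30$.
\end{abstract}
\maketitle

Once the Adams differentials in a range are known, the stable stems still depend on hidden extensions, and the $2$-extension in the $54$-stem was among the hardest of these to settle. Rognes found a gap in the argument for it in \cite{Isa}. The computations of \cite{IWX} then showed that exactly one of $\kappa\kb^2$ and $\kappa\kb^2+\eta\epsilon\theta_{4.5}$ is divisible by $2$, and Burklund determined which.

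\begin{thm}[\cite{Bur}]\label{thm}
The class $\kappa\kb^2$ lies in $2\pi_{54}$.
\end{thm}

Burklund starts from this dichotomy and multiplies by $\kb$ in $\mathbb F_2$-synthetic spectra. His calculation takes less space than ours, but it depends on the Adams spectral sequence near the $74$-stem and on machine-computed products. The proof below needs none of these, nor the dichotomy, nor even the order of $\pi_{54}$.

We show directly that $\kappa\kb^2$ vanishes in the Moore spectrum $M=S/2$. There $\kappa$ is, up to $\sigma^2$, the square of a lift $x$ of $\nu^2$, and $\kb^2x$ is essentially the obstruction to $\nu\kb$ acting as zero on its own cofiber. We find an Adams map $v$ which divides $\nu\kb$ and annihilates $x$. It follows that $v$ divides $\kb^2x$ up to a harmless error, so multiplying by the second copy of $x$ gives zero.

Everything is $2$-local, and we suppress suspensions and signs, which play no role. An element of $\pi_*$ acts on every spectrum, and we call the resulting self-maps \emph{scalars}. For $M$ and $R=S/4$ we write $i$ and $q$ for the inclusion of the bottom cell and the projection to the top cell. For other cofibers $C\alpha$ we write $\iota$ and $\partial$. Put $E_n=[\Sigma^nM,M]$. A \emph{lift} of $s\in\pi_n$ is a class in $\pi_{n+1}M$ which $q$ sends to $s$. Recall that $2=i\eta q$ on $M$, that $E_0=\Z/4$, and that $4=0$ on $R$. The shuffle $q\langle i,2s,\alpha\rangle=\langle q,i,2s\rangle\alpha$ takes the following form:
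\begin{equation}\label{shuffle}
\text{if $\xi\in\pi_*C\alpha$ and $\partial\xi=2s$, then $\xi\wedge i=\iota\wedge z$ for a lift $z$ of $\alpha s$.}
\end{equation}

We use three sets of classical facts, from \cite{Toda}, \cite{MT} and \cite[Chapter 11]{BR}.
\begin{itemize}
\item The groups $\pi_5$, $\pi_{12}$, $\pi_{13}$ and $\pi_{29}$ vanish, $\pi_{24}=\eta\pi_{23}$, and $2\pi_{26}=2\pi_{30}=0$. With braces denoting an $\mathbb F_2$-basis,
\begin{gather*}
\pi_8=\{\epsilon,\eta\sigma\},\quad \pi_{11}=\Z/8\cdot\zeta,\quad \pi_{14}=\{\sigma^2,\kappa\},\quad \pi_{15}=\Z/32\cdot\rho\oplus\{\eta\kappa\},\\
\pi_{16}=\{\eta_4,\eta\rho\},\quad \pi_{17}=\{\eta\eta_4,\eta^2\rho,\nu\kappa,\bar\mu\},\quad \pi_{22}=\{\nu\bar\sigma,\eta^2\kb\},\\
\pi_{23}=\Z/16\oplus\Z/8\cdot\nu\kb\oplus\{\sigma\eta_4\}.
\end{gather*}
\item We have $\eta\nu=\nu\zeta=0$ and $\eta^3=4\nu$. The class $\sigma$ annihilates $\nu$, $\pi_8$, $\zeta$, $\kappa$, $\pi_{15}$ and $\kb$.
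\item For all lifts $x$ of $\nu^2$ and $y$ of $\sigma^2$,
\begin{equation}\label{brackets}
\eta x\equiv i\epsilon \bmod i\eta\sigma,\qquad \epsilon x=i\eta\kappa,\qquad \eta\sigma y=i\sigma\eta_4,\qquad \zeta y\neq0.
\end{equation}
In particular $\eta\sigma x=0$.
\end{itemize}
The formulas \eqref{brackets} record the brackets $\langle2,\nu^2,\eta\rangle$, $\langle2,\nu^2,\epsilon\rangle$, $\langle2,\sigma^2,\eta\rangle$ and $\langle2,\sigma^2,\zeta\rangle$. The first two follow from Toda's $\epsilon\in\langle\eta,2,\nu^2\rangle$ and $\eta\kappa=\bar\epsilon\in\langle\epsilon,2,\nu^2\rangle$ by the Jacobi identity, whose third term contains zero because $\pi_5=\pi_{12}=0$. Since $d_2h_4=h_0h_3^2$, Moss's theorem \cite{Moss} shows that the last two are detected by $h_1h_4$ and by $h_4\cdot Ph_2=h_2^2g$. This last equality comes from the May differential $d_4(b_{30}^2)=h_2b_{21}^2+h_4b_{20}^2$ \cite{Tan}.

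We will need the Adams map to be natural. Choose $u\in\pi_8R$ with $qu=4\sigma$. If $4=0$ on a spectrum $X$, then $i\wedge1$ has a retraction $m_X\colon R\wedge X\to X$, and we put
\[ v=m_X(u\wedge1)\colon\Sigma^8X\to X. \]
This commutes with every map $F\colon X\to Y$ between such spectra. Indeed, $Fm_X-m_Y(1\wedge F)$ factors through $q\wedge1$, so its composite with $u\wedge1$ is a multiple of $4\sigma$ and vanishes. In particular $v$ is independent of $m_X$, and on $W\wedge X$ it equals $1\wedge v$. Replacing $u$ by $u+is$ replaces $v$ by $v+s$.

If $s\in\pi_n$ and $4\sigma s=0$, then $us=iPs$ for some $Ps\in\pi_{n+8}$, and $vs$ is the scalar $Ps$. On $M$ we have $qvi=8\sigma$, so $v$ is a $K$-theory equivalence \cite{Adams}. It therefore acts invertibly on $\pi_*L_{K(1)}M$ and on $KO_*M$. Hence $P\nu$, $P\sigma$ and $P\rho$ have orders $8$, $32$ and $16$, and for Toda's $\mu\in\pi_9$ the class $P\mu$ is nonzero in $KO_{17}$.

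From now on $a=\nu\kb$.

\begin{lem}\label{relations}
For a suitable $u$ there are $\beta\in E_7$ and $\theta\in E_{15}$ with
\[ q\beta i=\nu^2,\qquad q\theta i=\sigma^2,\qquad v\beta=0,\qquad v\theta=a. \]
\end{lem}

\begin{proof}
Let $\gamma\in\pi_n$ be $\nu^2$ or $\sigma^2$. We first show that, for any $u$, every lift of $\gamma$ extends to some $\hat\gamma\in E_{n+1}$ such that $v\hat\gamma$ is a scalar.

We have $u\gamma=0$, since $\nu P\nu=\sigma P\sigma=0$. Moreover $0\in\langle u,\gamma,\eta\rangle$:
\begin{itemize}
\item For $\gamma=\nu^2$ the bracket contains $i\langle P\nu,\nu,\eta\rangle$. Now $\sigma\langle P\nu,\nu,\eta\rangle=\langle\sigma,P\nu,\nu\rangle\eta$ lies in $\eta\pi_{22}=\{0,4a\}$, which does not contain $\sigma\eta_4$. So $\langle P\nu,\nu,\eta\rangle$ consists of multiples of $\eta\rho$, and these lie in its indeterminacy.
\item For $\gamma=\sigma^2$ the map $q$ sends the bracket into $\langle4\sigma,\sigma^2,\eta\rangle$, which contains $2\sigma\langle2,\sigma^2,\eta\rangle=0$ and so equals $\eta\pi_{22}$. Since $\pi_{22}=q\pi_{23}R$ and $\pi_{24}=\eta\pi_{23}$, the bracket lies in $\eta\pi_{23}R$, which is part of its indeterminacy.
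\end{itemize}
So there are an extension $\bar u\colon\Sigma^8C\gamma\to R$ of $u$ and a class $\tilde\eta\in\pi_{n+2}C\gamma$ with $\partial\tilde\eta=\eta$ and $\bar u\tilde\eta=0$. Choose $\tilde2\in\pi_{n+1}C\gamma$ with $\partial\tilde2=2$. Because $2=i\eta q$ on $M$, there is $\hat\gamma\in E_{n+1}$ with
\[ \iota\wedge\hat\gamma=\tilde2\wedge1-\tilde\eta\wedge iq, \]
and $\hat\gamma i$ is a lift of $\gamma$ by \eqref{shuffle}. Applying $m_M(\bar u\wedge1)$ gives $v\hat\gamma=m_M(\bar u\tilde2\wedge1)$. The class $q\bar u\tilde2$ lies in $\langle4\sigma,\gamma,2\rangle$, which contains $2\sigma\cdot\eta\gamma=0$ and has no indeterminacy. Thus $\bar u\tilde2\in i\pi_{n+9}$, and $v\hat\gamma$ is a scalar. The other lifts are obtained by adding a scalar $s\in\pi_{n+1}$ to $\hat\gamma$, which adds $Ps$ to $v\hat\gamma$.

Now take lifts $x$ of $\nu^2$ and $y$ of $\sigma^2$. By the above, $vx\in i\pi_{15}$ and $vy\in i\pi_{23}$. We make the following changes as needed, using \eqref{brackets}.
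\begin{itemize}
\item Add $i\sigma$ to $x$ so that $vx\in\{0,i\eta\kappa\}$. Then add $i\epsilon$ to $u$ so that $vx=0$.
\item Add $i\rho$ to $y$ so that $vy$ is in the span of $ia$ and $i\sigma\eta_4$. Then add $i\eta\sigma$ to $u$ so that $vy\in\{0,ia\}$. This does not change $vx$.
\end{itemize}
Since $\nu vy=P\nu\cdot y=\zeta y\neq0$, we have $vy=ia$.

For this $u$, extend $x$ and $y$ to $\beta$ and $\theta$ as above. Then $v\beta$ and $v\theta-a$ are scalars which vanish on the bottom cell, so they come from $2\pi_{15}$ and $2\pi_{23}$. As $2a=i\eta aq=0$ on $M$, they are multiples of $2P\sigma$ and $2P\rho$. Subtracting multiples of $2\sigma$ from $\beta$ and of $2\rho$ from $\theta$ makes them zero.
\end{proof}

\begin{lem}\label{square}
On $Ca$ the scalar $a$ equals $\xi\partial$ for some $\xi\in\pi_{47}Ca$ satisfying
\[ \xi\wedge i=\iota\wedge z,\qquad z=\kb^2x+i\nu^2t, \]
where $x$ is a lift of $\nu^2$ and $t\in\pi_{41}$.
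\end{lem}

\begin{proof}
Any $\alpha\in\pi_n$ acts on $C\alpha$ as $\xi_\alpha\partial$, where $\partial\xi_\alpha=(1-(-1)^n)\alpha$. This is the standard description of the top cell of $C\alpha\wedge C\alpha$, which is attached to the two middle cells by $\alpha$ and $(-1)^{n+1}\alpha$; compare \cite[Chapter III]{Toda}. Thus $\xi_{\kb}=\iota t$ for some $t\in\pi_{41}$, and by \eqref{shuffle} we have $\xi_\nu\wedge i=\iota\wedge x$ for a lift $x$ of $\nu^2$.

The octahedral axiom gives a cofiber sequence
\[ \Sigma^{20}C\nu\xrightarrow{\ f\ }Ca\xrightarrow{\ k\ }C\kb,\qquad f\iota=\iota\kb,\quad \partial f=\partial,\quad k\iota=\iota,\quad \partial k=\nu\partial. \]
Since $k\kb=\kb k=\iota t\partial k=k\iota\nu t\partial$, on $Ca$ we have $\kb=fG+\iota\nu t\partial$ for some map $G$. Applying $\partial$ shows that $\partial G=\kb\partial$. Multiplying by $\nu$ then gives
\[ a=f\xi_\nu\partial G+\iota\nu^2t\partial=(\kb f\xi_\nu+\iota\nu^2t)\partial. \]
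Let $\xi$ be the class in parentheses. It has the required form because $f\xi_\nu\wedge i=\iota\wedge\kb x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Take $u,\beta,\theta$ from Lemma \ref{relations} and $\xi,z,x,t$ from Lemma \ref{square}. Form the cofiber sequence
\[ \Sigma^8M\xrightarrow{\ v\ }M\xrightarrow{\ j\ }N\xrightarrow{\ p\ }\Sigma^9M. \]
We will compute $\beta z$ in two ways.

\begin{itemize}
\item \emph{First, $\beta z=i\kappa\kb^2$.}
The term $\beta i\nu^2t$ vanishes because $\pi_{13}M=0$. Since $\pi_{13}=0$, we can write $\beta x=is$ with $s\in\pi_{14}$. Applying \eqref{brackets} to the lifts $x$ and $\beta i$ gives $i\eta s=\beta\eta x=\epsilon\beta i=i\eta\kappa$. So $s$ is $\kappa$ or $\kappa+\sigma^2$, and $\sigma\kb=0$.

\item \emph{On $N$ we have $v=j\omega p$ for some $\omega\in E_{17}$.}
Since $R\wedge M\simeq M\vee\Sigma M$ and $v$ is natural, $N$ is a summand of $(R/v)\wedge M$. So $4=0$ on $N$, and $v$ is defined there. From $vj=jv=0$ we get $v=\phi p$ on $N$. From $p\phi p=vp=0$ we get $p\phi=nv$ with $n\in E_0=\Z/4$, and then $nv^2=vp\phi=0$. But $v$ is invertible on $KO_*M$ and $KO_2M=\Z/4$. Hence $n=0$, and $\phi$ factors through $j$.

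\item \emph{We have $\beta z=\beta\omega\psi\theta i$ for some $\psi\in E_{15}$.}
For any spectrum $W$ and any map $F\colon W\wedge M\to N$, naturality of $v$ gives
\begin{equation}\label{action}
aF=F(1\wedge v\theta)=j\omega pF(1\wedge\theta).
\end{equation}
In particular $aj=0$, so $j$ extends to a map $H\colon Ca\wedge M\to N$. As $pj=0$, we have $pH=\psi_0(\partial\wedge1)$ with $\psi_0\in E_{15}$. By Lemma \ref{square} and \eqref{action},
\[ H(\xi\wedge1)(\partial\wedge1)=aH=j\omega\psi_0\theta(\partial\wedge1). \]
So $H(\xi\wedge1)-j\omega\psi_0\theta=aF$ for some $F\colon\Sigma^{24}M\to N$. A second use of \eqref{action} gives $H(\xi\wedge1)=j\omega\psi\theta$ with $\psi=\psi_0+pF$. On the bottom cell this reads $jz=j\omega\psi\theta i$. Thus $z-\omega\psi\theta i$ is divisible by $v$, and $\beta v=v\beta=0$.

\item \emph{Finally, $\beta\omega\psi\theta i=0$.}
Since $\pi_{29}=0$, we have $\psi\theta i=ir$ with $r\in\pi_{30}$. The class $\omega i\in\pi_{17}M$ satisfies $i\eta q\omega i=2\omega i=0$, and $i\eta$ is injective on $\pi_{16}$. So $\omega i=iw$ with $w\in\pi_{17}$, and we must show that $\beta iwr=0$. The group $\pi_{17}$ is spanned by $\eta\pi_{16}$, $P\mu$ and $\nu\kappa$. If $w\in\eta\pi_{16}$, then $iw$ is divisible by $2$, and $2r=0$. If $w=P\mu$, then $\beta iw=\beta vi\mu=0$. If $w=\nu\kappa$, then $iwr=\nu\psi(\kappa\theta i)$, and $\kappa\theta i\in\pi_{29}M$ vanishes because $\kappa\sigma^2=0$ and $\pi_{29}=0$.
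\end{itemize}

Therefore $i\kappa\kb^2=0$ in $\pi_{54}M$, which says that $\kappa\kb^2\in2\pi_{54}$.
\end{proof}

To recover the statement about the Adams spectral sequence, recall from \cite{IWX} that $E_\infty$ has three classes in the $54$-stem. Two of them detect $\eta\epsilon\theta_{4.5}$ and $\kappa\kb^2$, which have order $2$. A half of $\kappa\kb^2$ must therefore be detected by the third, $h_0h_5i$. Burklund points out that classically multiplication by $\kb$ cannot separate the two candidates for the target of this extension. That difficulty does not arise here, because we never compare the candidates.

\subsection*{Acknowledgments}
The theorem is due to Burklund \cite{Bur}. The proof was suggested by the corresponding extension in $\pi_{54}\mathit{tmf}$, which is governed by the differential $d_5\Delta=\nu\kb$ and the bracket $\kappa\in\langle\nu,2\nu,\nu,2\nu\rangle$; see \cite{Bauer}. The spectrum $N$ stands in for $\mathit{tmf}$ as a place where $\nu\kb$ dies, and the approximate divisibility of $z$ by $v$ is a homotopical counterpart of the differential on $v_2^8$ studied in \cite{BHHM}. The analysis of $v$ on $N$ is a relative of the splitting in \cite[Lemma 3.2]{DM}. The naturality argument adapts Toda's derivation for module spectra \cite{Toda71}, and Lemma \ref{square} is a case of the Cartan formula for the cup-one operation \cite[Chapter V]{BMMS}.

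\end{document}
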